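\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.30in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\PPsi}{\widetilde{\Psi}}
\newcommand{\RR}{\widetilde{R}}
\newcommand{\VV}{\widetilde{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Einf}{\mathcal{E}_\infty}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Radial stability of a point charge: a short proof]{Radial stability of a point charge for the Vlasov-Poisson system: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Pausader and Widmayer on global existence and modified scattering for small radial perturbations of a repulsive point charge in the Vlasov-Poisson system. It requires fewer moments and gives a faster rate of convergence.

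The solution is obtained from a single contraction in physical coordinates. This rests on an estimate for a scalar second order ODE which is uniform over all particle trajectories.
\end{abstract}

\maketitle

\section{Radial Vlasov-Poisson with a point charge}

Consider a spherically symmetric gas whose particles move along rays issued from a repulsive point charge at the origin. If $\mu^2(r,v,t)$ is their distribution on the phase space $\Omega:=(0,\infty)\times\R$ of radii and radial velocities, the Vlasov-Poisson system takes the form
\begin{equation}\label{VP}
\begin{gathered}
\Big(\partial_t+v\partial_r+\frac{q}{2r^2}\partial_v\Big)\mu=\lambda E\,\partial_v\mu,\\
E(r,t)=\frac{m(r,t)}{r^2},\qquad m(r,t)=\int_0^r\varrho(s,t)\,ds,\qquad \varrho(r,t)=\int_\R\mu^2(r,v,t)\,dv.
\end{gathered}
\end{equation}
Here $q>0$ is the strength of the point charge and $\lambda\in\R$ that of the self-interaction of the gas, which may have either sign. Pausader and Widmayer \cite{PW} proved that small solutions of \eqref{VP} are global and follow the linearized flow up to a logarithmic correction. The purpose of this article is to give a simpler proof of their theorem.

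\subsection{Main result}
The complete statement, Theorem \ref{thm:full} below, is phrased in the action-angle variables of \cite{PW}. In physical variables it has the following consequence.

\begin{theorem}\label{thm:rough}
Let $f\in C^1_c(\Omega)$. For all sufficiently small $\varepsilon>0$, \eqref{VP} has a unique global strong solution with $\mu(t=0)=\varepsilon f$. Its field satisfies $\norm{E(t)}_{L^\infty}=O(t^{-2})$, and there are area-preserving homeomorphisms $(\mathcal R,\mathcal V)(\cdot,t)$ of $\Omega$ such that $\mu(\mathcal R,\mathcal V,t)$ converges in $L^2(\Omega)$ as $t\to\infty$.
\end{theorem}

\begin{remark}
Strong solutions are those in the class of Theorem \ref{thm:full}. In that theorem the data need not be bounded, compactly supported, or supported away from the point charge.
\end{remark}

\subsubsection{Prior work}
Without a point charge, small solutions were constructed by Bardos and Degond \cite{BD} by estimating derivatives of the characteristics, and their modified scattering was established in \cite{CK,IPWW}. For spherically symmetric plasmas with compactly supported data, Horst \cite{Ho} and Pankavich \cite{Pan} derived decay from the convexity of $r^2$ along characteristics, and \cite{Pan} describes the asymptotics in terms of limiting velocities.

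With a repulsive point charge, global solutions were constructed in \cite{CM,MMP,DMS}. The analysis of the asymptotic behavior began with \cite{PW}, which integrates the linearized flow in action-angle variables and then propagates weighted norms by a bootstrap. This method has been extended to data without symmetry \cite{PWY}, to an attractive point mass \cite{KW} and to the relativistic problem \cite{Bre}. Kepka and Widmayer \cite{KW} also work with the nonlinear characteristics, written in action-angle variables, and in their setting they reach the convergence rate $t^{-1/2}$ up to logarithms.

\subsubsection{Our approach}
We estimate the field of the gas and that of the point charge together. The total force is $\kappa/r^2$ with $\kappa=q/2-\lambda m$, and if the mass is small then $q/4\le\kappa\le q$. This alone makes every particle escape at a linear rate, and gives the decay of $E$.

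The remaining issue is regularity. Along a trajectory, $u=\partial_v\mu$ solves $\ddot u=cu$, where $c$ is the gradient of the force. A fast particle comes very close to the point charge, where $c$ is large, so a direct use of Gronwall's inequality would require exponential weights. Our main observation is that, if time is measured from the closest approach and in the natural unit of the trajectory, the Gronwall exponent is bounded \emph{uniformly over all trajectories} as soon as $\varrho\in L^{3/2}_tL^\infty_r$; see \eqref{key}. Since $\varrho$ is expected to decay like $t^{-1}$, there is room to spare, and a one-line estimate with the free vector field
\[
G:=t\partial_r+\partial_v
\]
closes the argument. As a result we need no splitting of phase space, no study of the level sets of the linear flow, no second derivatives or asymptotic expansions of the action-angle map, and no hierarchy of weighted energy estimates.

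Several ingredients come from earlier work. The $L^2$ setting, the coordinates in which the theorem is stated and the final differentiation along the corrected flow are from \cite{IPWW,PW}. The convexity argument, the resulting bound on $E$ and the use of limiting velocities are adapted from \cite{Ho,Pan}. The use of the variational equation goes back to \cite{BD}, and the linear growth of solutions of $\ddot u=cu$ when $\int t|c|\,dt<\infty$ is classical \cite{Bel}. The density bound \eqref{KS} is a one-dimensional Klainerman-Sobolev inequality of the type introduced by Smulevici \cite{Smu}. Everything we use from these works is proved below.

\subsection{Overview and ideas of the proof}

\subsubsection{The linearized system}
Let $H$ be the solution of $H''=1/(2H^2)$ with $H(0)=1$ and $H'(0)=0$. The action-angle coordinates $(\theta,a)\in\R\times(0,\infty)$ of \cite{PW} are given by
\begin{equation}\label{RV}
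R(\theta,a):=\frac{q}{a^2}H\Big(\frac{a^2\theta}{q}\Big),\qquad V(\theta,a):=aH'\Big(\frac{a^2\theta}{q}\Big).
\end{equation}
We set
\[
T_t(\theta,a)=(\RR,\VV):=(R,V)(\theta+ta,a),\qquad \cA(r,v):=\sqrt{v^2+q/r}.
\]
The curve $t\mapsto T_t(\theta,a)$ is a characteristic of the left side of \eqref{VP}, on which $\cA=a$. In terms of $\gamma(t):=\mu(t)\circ T_t$, equation \eqref{VP} becomes (see Section \ref{sec:aa})
\begin{equation}\label{VPaa}
\partial_t\gamma=\lambda\big(\partial_a\PPsi\,\partial_\theta\gamma-\partial_\theta\PPsi\,\partial_a\gamma\big),\qquad
\PPsi(\theta,a,t):=\iint\frac{\gamma^2(\vartheta,\alpha,t)\,d\vartheta d\alpha}{\max\{\RR(\theta,a),\RR(\vartheta,\alpha)\}}.
\end{equation}

\subsubsection{Nonlinear analysis}
We write $\norm{\cdot}$ for the $L^2$ norm on phase space and $\jt:=1+t$ for $t\ge0$. Implicit constants depend only on $q$ and $\lambda$. From now on, the initial data $\gamma_0=\mu_0\circ T_0$ are assumed to satisfy, for some $\varepsilon>0$,
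\begin{equation}\label{data}
\norm{w^{15}(\gamma_0,\partial_\theta\gamma_0,\partial_a\gamma_0)}\le\varepsilon,\qquad w:=|\theta|+a+a^{-1}.
\end{equation}
The first step is the construction of a solution with decaying density.

\begin{proposition}\label{prop:exist}
If $\varepsilon$ is small enough, \eqref{VP} has a global solution $\mu(t)=\mu_0\circ\Phi_t^{-1}$, where $\Phi_t$ is the flow of $\dot r=v$, $\dot v=(q/2-\lambda m)/r^2$. Its density is continuous and satisfies
\begin{equation}\label{rhodecay}
\norm{\varrho(t)}_{L^\infty}\lesssim\varepsilon^2\jt^{-3/4}.
\end{equation}
\end{proposition}

Along each trajectory, $v$, $\cA$ and $r/t$ have a common limit. Hence $m(tb,t)$ converges to the mass of the particles whose limiting velocity is at most $b$, and \eqref{rhodecay} supplies a rate. This identifies the asymptotic field and leads to the main theorem.

\begin{theorem}\label{thm:full}
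There is $\varepsilon_0>0$ such that, if \eqref{data} holds with $\varepsilon\le\varepsilon_0$, then \eqref{VPaa} has a unique global solution $\gamma\in C^1_tL^2_{\theta,a}\cap C^0_tH^1_{\theta,a}$ with $\gamma(0)=\gamma_0$. The field decays:
\begin{equation}\label{decay}
E(r,t)\lesssim\frac{\varepsilon^2}{(r+\jt)^2},\qquad
|\partial_\theta\PPsi|\lesssim\frac{\varepsilon^2}{\jt^2},\qquad
|\partial_a\PPsi|\lesssim\varepsilon^2\min\Big\{\frac{1}{\jt^{1/2}},\frac{1+a^{-1}}{\jt}\Big\}.
\end{equation}
Moreover, there is $\gamma_\infty\in L^2_{\theta,a}\cap C^0_\theta L^2_a$ such that
\begin{equation}\label{scat}
\norm{\gamma(\theta+\lambda\ln t\cdot\Einf(a),a,t)-\gamma_\infty(\theta,a)}\lesssim\varepsilon^3t^{-1/2},\qquad t\ge1,
\end{equation}
with
\begin{equation}\label{Einf}
\Einf(a)=\frac1{a^2}\iint_{\{\alpha\le a\}}\gamma_\infty^2(\vartheta,\alpha)\,d\vartheta d\alpha.
\end{equation}
\end{theorem}

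This contains \cite[Theorem 1.6]{PW}, where the weight is $\theta^{20}+a^{20}+a^{-20}\gtrsim w^{15}$ and the right side of \eqref{scat} is $\varepsilon t^{-1/10}$. (For $0<t<1$, the left side is at most $2\varepsilon$ by conservation of mass.) We have not optimized the exponents.

\subsection{Organization of the paper}
Section \ref{sec:lin} contains the estimates for transport by a prescribed force, the central one being Lemma \ref{lem:der}. Section \ref{sec:global} proves Proposition \ref{prop:exist} and the statements of Theorem \ref{thm:full} on decay, regularity and uniqueness. Section \ref{sec:asymp} proves modified scattering.

\section{Linear equation}\label{sec:lin}

\subsection{The action-angle map}\label{sec:aa}
We only need first derivatives of \eqref{RV}.

\begin{lemma}\label{lem:aa}
The map $T_t:\R\times(0,\infty)\to\Omega$ is a smooth diffeomorphism with Jacobian $1$, and
\begin{equation}\label{Tt}
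\cA\circ T_t=a,\qquad \partial_tT_t=a\,\partial_\theta T_t=\Big(v,\frac q{2r^2}\Big)\circ T_t.
\end{equation}
In addition, $R\sim a^{-2}+|\theta|$ and
\begin{equation}\label{DT}
|\partial_\theta R|\le1,\qquad |\partial_\theta V|\lesssim R^{-3/2}\lesssim a^3,\qquad |\partial_aR|\lesssim R/a,\qquad |\partial_aV|\lesssim1.
\end{equation}
\end{lemma}

\begin{proof}
The function $H$ is even and strictly convex, and $(H')^2+1/H=1$. Hence it is defined on $\R$, $H(x)\sim1+|x|$, and $H'$ is a bijection from $\R$ to $(-1,1)$. It follows that $R\sim a^{-2}+|\theta|$ and $V^2+q/R=a^2$. Also, $(R,V)$ is a bijection onto $\Omega$: a point $(r,v)$ determines $a=\cA(r,v)$, and then $v/a\in(-1,1)$ determines $\theta$. Differentiating \eqref{RV} gives
\[
\partial_\theta R=\frac Va,\qquad \partial_\theta V=\frac q{2aR^2},\qquad a\partial_aR=2\theta\partial_\theta R-2R,\qquad a\partial_aV=2\theta\partial_\theta V+V.
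\]
This yields \eqref{Tt} and shows that the Jacobian is $(V^2+q/R)/a^2=1$. The bounds \eqref{DT} follow from $|V|\le a$, $|\theta|\lesssim R$ and $a^2R\ge q$.
\end{proof}

By the lemma, $\PPsi=\Psi(\RR,t)$, where $\Psi(r,t):=\int\varrho(s,t)/\max\{r,s\}\,ds$ satisfies $\partial_r\Psi=-E$. Since $T_t$ has Jacobian $1$, the right side of \eqref{VPaa} equals $(\lambda E\partial_v\mu)\circ T_t$. By \eqref{Tt}, $\partial_t\gamma$ is the left side of \eqref{VP} composed with $T_t$. Thus \eqref{VP} and \eqref{VPaa} are equivalent, and for solutions
\begin{equation}\label{dict}
\partial_t\gamma=(\lambda E\partial_v\mu)\circ T_t,\qquad
\partial_\theta\gamma=\Big(\frac v{\cA}\partial_r\mu+\frac q{2\cA r^2}\partial_v\mu\Big)\circ T_t.
\end{equation}

We regard $w\ge2$ as a function on $\Omega$ by means of $T_0$. By \eqref{DT}, the entries of $DT_0$, and hence of its inverse, are $O(w^3)$. Therefore \eqref{data} implies
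\begin{equation}\label{data2}
\norm{w^{15}\mu_0}\le\varepsilon,\qquad\norm{w^{12}\nabla\mu_0}\lesssim\varepsilon.
\end{equation}

\subsection{Transport by a repulsive force}
We call a function $\kappa(r,t)$ \emph{admissible} if $\kappa$ and $\partial_r\kappa$ are continuous on $(0,\infty)\times[0,\infty)$ and $q/4\le\kappa\le q$. For such $\kappa$ we consider
\begin{equation}\label{ODE}
\dot r=v,\qquad\dot v=\frac{\kappa(r,t)}{r^2},\qquad\qquad L_\kappa:=\partial_t+v\partial_r+\frac\kappa{r^2}\partial_v.
\end{equation}
In all estimates along a trajectory $(r(t),v(t))$, the quantities $\theta$, $a$, $w$ and $\nabla\mu_0$ are evaluated at its \emph{initial} point $(r(0),v(0))=T_0(\theta,a)$, and $A(t):=\cA(r(t),v(t))$.

\subsubsection{Kinematics of trajectories}

\begin{lemma}\label{lem:traj}
If $\kappa$ is admissible, the flow $\Phi_t$ of \eqref{ODE} from time $0$ to time $t\ge0$ is an area-preserving $C^1$ diffeomorphism of $\Omega$. On each trajectory we have $a/2\le A(t)\le2a$, and there is $t_*\ge0$ such that
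\begin{equation}\label{escape}
r(t)\gtrsim a\,\ell(t),\quad\text{where }\ \ell(t):=a^{-3}+|t-t_*|,\qquad\text{and}\qquad r(t)\gtrsim w^{-2}\jt.
\end{equation}
Moreover, $a_\infty:=\lim_{t\to\infty}A(t)$ exists, and
\begin{equation}\label{limit}
|A(t)-a_\infty|+|v(t)-a_\infty|+|r(t)/t-a_\infty|\lesssim w^4t^{-7/8},\qquad t\ge1.
\end{equation}
\end{lemma}

\begin{proof}
The energies $h_-:=v^2+q/(2r)$ and $h_+:=v^2+2q/r$ satisfy
\[
\tfrac12A^2\le h_-\le A^2\le h_+\le2A^2,\qquad \dot h_-=\frac{2v}{r^2}\Big(\kappa-\frac q4\Big),\qquad\dot h_+=\frac{2v}{r^2}(\kappa-q).
\]
On an interval where $v$ keeps its sign they are monotone in opposite directions, so $A^2$ varies there by at most a factor $2$. Since $v$ is increasing, it changes sign at most once, and $A$ varies by at most a factor $2$ along the whole trajectory. As $|v|\le A$ and $r\ge q/A^2$, no trajectory leaves $\Omega$ in finite time, forward or backward. The vector field is divergence free, so the claims on $\Phi_t$ and $A$ follow. We also obtain $a^2r(t)\gtrsim1$.

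Next,
\[
\frac{d^2}{dt^2}r^2=2v^2+\frac{2\kappa}r\ge\frac{A^2}2\ge\frac{a^2}8.
\]
Thus $r$ attains its minimum on $[0,\infty)$ at some $t_*$, and $r(t)\ge a|t-t_*|/4$. This proves $r\gtrsim a\ell$. Using this bound at times $0$ and $t$, then $1\lesssim a^2r(t)$ and $r(0)\lesssim a^{-2}+|\theta|$, we get
\[
\jt\le1+\ell(0)+\ell(t)\lesssim\big(a^2+ar(0)+a^{-1}\big)r(t)\lesssim w^2r(t).
\]

Finally, $\dot A=(v/A)(\kappa-q/2)r^{-2}$, so that $|\dot A|+|\dot v|\lesssim r^{-2}\lesssim w^4\jt^{-2}$. Hence $A$ and $v$ converge, with errors $O(w^4\jt^{-1})$. Their limits agree, because $r\to\infty$ forces $\lim v\ge0$ and $A^2-v^2\to0$. One more integration gives $|r(t)-ta_\infty|\lesssim r(0)+w^4\ln\jt$, and \eqref{limit} follows.
\end{proof}

We record two standard facts. First, $(z,t)\mapsto(\Phi_t(z),t)$ is a $C^1$ diffeomorphism, so the chain rule
\begin{equation}\label{chain}
\partial_t\big(f(t)\circ\Phi_t\big)=(L_\kappa f)\circ\Phi_t
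\end{equation}
holds for $f\in H^1_{loc}(\Omega\times[0,\infty))$. In particular, $\mu_0\circ\Phi_t^{-1}$ is the only solution of $L_\kappa\mu=0$, $\mu(0)=\mu_0$ in this class. Second, composition with $\Phi_t$, $T_t$ or their inverses preserves $C^0_tL^2$. Indeed it is an isometry at each time, and the claim is clear for continuous functions of compact support.

\subsubsection{Control on the derivatives}

\begin{lemma}\label{lem:der}
Let $\kappa$ be admissible with $|\partial_r\kappa|\le\jt^{-3/4}$, and let $\mu(t):=\mu_0\circ\Phi_t^{-1}$. Then, almost everywhere,
\begin{equation}\label{der}
\big(|\partial_r\mu|+\jt^{-1}|\partial_v\mu|\big)\circ\Phi_t\lesssim w^3|\nabla\mu_0|,\qquad
|G\mu|\circ\Phi_t\lesssim\jt^{1/4}w^9|\nabla\mu_0|.
\end{equation}
If $\kappa'$ is any admissible function, with flow $\Phi_t'$, and $\mu'(t):=\mu_0\circ(\Phi_t')^{-1}$, then
\begin{equation}\label{compare}
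\norm{\mu(t)-\mu'(t)}\lesssim\varepsilon\int_0^t\norm{\kappa(s)-\kappa'(s)}_{L^\infty}\frac{ds}{\langle s\rangle}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a trajectory and let $c(t):=\partial_r(\kappa/r^2)(r(t),t)$. We have
\[
(\nabla\mu)\circ\Phi_t=(D\Phi_t)^{-\top}\nabla\mu_0,\qquad \partial_tD\Phi_t=\begin{pmatrix}0&1\\c&0\end{pmatrix}D\Phi_t.
\]
Hence $u(t):=(\partial_v\mu)\circ\Phi_t$ satisfies
\[
\ddot u=cu,\qquad(\partial_r\mu)\circ\Phi_t=-\dot u,\qquad(G\mu)\circ\Phi_t=u-t\dot u.
\]
By assumption $|c|\lesssim r^{-3}+\jt^{-3/4}r^{-2}$. Since $r\gtrsim a\ell$, H\"older's inequality gives
\begin{equation}\label{key}
\int_0^\infty\ell\,|c|\,dt\lesssim a^{-3}\int_\R\ell^{-2}dt+a^{-2}\Big(\int_\R\ell^{-3}dt\Big)^{1/3}\Big(\int_0^\infty\jt^{-9/8}dt\Big)^{2/3}\lesssim1,
\end{equation}
because $\int_\R\ell^{-2}dt=2a^3$ and $\int_\R\ell^{-3}dt=a^6$. This bound does not depend on the trajectory.

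For any solution $y$ of $\ddot y=cy$, let $N(y):=a^3|y(t_*)|+|\dot y(t_*)|$. Taylor's formula at $t_*$ shows that, for all $t\ge0$,
\[
\max\Big\{\frac{|y(t)|}{\ell(t)},|\dot y(t)|\Big\}\le N(y)+\Big|\int_{t_*}^t\ell\,|c|\cdot\frac{|y|}{\ell}\,ds\Big|.
\]
By \eqref{key} and Gronwall's inequality on each side of $t_*$,
\begin{equation}\label{jacobi}
|y(t)|\lesssim N(y)\,\ell(t),\qquad|\dot y(t)|\lesssim N(y).
\end{equation}
To estimate $N(u)$ we use that the Wronskian $u\dot y-\dot uy$ is constant. If $N(y)=1$, its value at $t=0$ is $O((1+\ell(0))|\nabla\mu_0|)$ by \eqref{jacobi}. Choosing $(y,\dot y)(t_*)=(0,1)$ and $(a^{-3},0)$, and evaluating at $t_*$, we obtain
\[
N(u)\lesssim a^3(1+\ell(0))|\nabla\mu_0|\lesssim\big(a^3+a^2r(0)\big)|\nabla\mu_0|\lesssim w^3|\nabla\mu_0|.
\]
Thus $|\dot u|\lesssim w^3|\nabla\mu_0|$ by \eqref{jacobi}, and $|u|\lesssim\jt w^3|\nabla\mu_0|$ by integration from $0$. This is the first bound in \eqref{der}. The last inequality in \eqref{escape} gives $|c|\lesssim w^6\jt^{-11/4}$, so
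\[
\Big|\frac d{dt}(u-t\dot u)\Big|=t|cu|\lesssim\jt^{-3/4}w^9|\nabla\mu_0|,
\]
and the second bound follows by integration.

For \eqref{compare}, note that $L_{\kappa'}\mu=(\kappa'-\kappa)r^{-2}\partial_v\mu$. By \eqref{chain} for $\Phi_t'$,
\[
\norm{\mu(t)-\mu'(t)}=\norm{\mu(t)\circ\Phi'_t-\mu_0}\le\int_0^t\norm{\kappa(s)-\kappa'(s)}_{L^\infty}\norm{r^{-2}\partial_v\mu(s)}\,ds.
\]
By \eqref{escape}, \eqref{der} and \eqref{data2}, the last norm is $\lesssim\langle s\rangle^{-1}\norm{w^7\nabla\mu_0}\lesssim\varepsilon\langle s\rangle^{-1}$.
\end{proof}

\subsection{Mass and density}
Let $\varrho_\nu$ and $m_\nu$ be the density and mass associated with a function $\nu$ as in \eqref{VP}. At each time,
\begin{equation}\label{mass}
0\le m_\nu\le\norm\nu^2,\qquad|m_\nu-m_{\nu'}|\le\norm{\nu+\nu'}\,\norm{\nu-\nu'}.
\end{equation}

\begin{lemma}\label{lem:rho}
Let $\nu\in C^0_tL^2$, and suppose that for each $r_0>0$, $\partial_r\nu(t)$ is bounded in $L^2(\{r>r_0\})$ on compact time intervals. Then $m_\nu$ and $\varrho_\nu$ are continuous in $(r,t)$ for $r>0$. If moreover $\nu(t)\in H^1(\Omega)$, then
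\begin{equation}\label{KS}
\jt\norm{\varrho_\nu(t)}_{L^\infty}\le2\norm{\nu(t)}\big(\norm{\partial_r\nu(t)}+\norm{G\nu(t)}\big).
\end{equation}
\end{lemma}

\begin{proof}
If $f,\partial_rf\in L^2(\{r>r_0\})$, then $r\mapsto f(r,\cdot)\in L^2_v$ is continuous for $r>r_0$, and
\[
\int_\R f^2(r,v)\,dv=-2\int_r^\infty\!\!\int_\R(f\partial_rf)(s,v)\,dvds.
\]
Taking $f=\nu(t)-\nu(t')$ shows that $\nu(r,\cdot,t)\in L^2_v$ is continuous in $t$, uniformly in $r>r_0$. So $\varrho_\nu$ is continuous, and $m_\nu$ is continuous by \eqref{mass}. If $\nu(t)\in H^1(\Omega)$, we take $f=\nu(t)$ and use $\int\nu\partial_v\nu\,dv=0$ to get
\[
\jt\varrho_\nu(r,t)=-2\int_r^\infty\!\!\int_\R\nu\,(\partial_r\nu+G\nu)\,dvds.\qedhere
\]
\end{proof}

\section{Nonlinear analysis}

\subsection{Fixed point and global existence}\label{sec:global}
Let $\kappa_\nu:=q/2-\lambda m_\nu$. We assume that $16|\lambda|\varepsilon^2\le q$ and $2|\lambda|\varepsilon\le1$. The first condition ensures that $q/4\le\kappa_\nu\le q$ whenever $\norm\nu\le2\varepsilon$.

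\begin{proof}[Proof of Proposition \ref{prop:exist}]
Let $\mathcal K$ be the set of $\nu\in C([0,\infty);L^2(\Omega))$ such that, for all $t\ge0$,
\[
\nu(t)\in H^1(\Omega),\qquad\norm{\nu(t)}\le\varepsilon,\qquad\norm{\partial_r\nu(t)}+\norm{G\nu(t)}\le\jt^{1/4}.
\]
It contains $0$, and by weak lower semicontinuity of the norms it is complete for the distance
\[
d(\nu,\nu'):=\sup_{t\ge0}\jt^{-1}\norm{\nu(t)-\nu'(t)}.
\]
For $\nu\in\mathcal K$, Lemma \ref{lem:rho} shows that $\kappa_\nu$ is admissible and that $|\partial_r\kappa_\nu|=|\lambda|\varrho_\nu\le\jt^{-3/4}$. Let $\mathcal F\nu:=\mu_0\circ\Phi_t^{-1}$, where $\Phi_t$ is the flow of $\kappa_\nu$. Then $\mathcal F\nu\in C^0_tL^2$ and $\norm{\mathcal F\nu(t)}=\norm{\mu_0}\le\varepsilon$. By \eqref{der} and \eqref{data2},
\begin{equation}\label{Gbound}
\norm{\partial_r\mathcal F\nu(t)}+\norm{G\mathcal F\nu(t)}\lesssim\varepsilon\jt^{1/4}.
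\end{equation}
By \eqref{compare} and \eqref{mass},
\[
\norm{\mathcal F\nu(t)-\mathcal F\nu'(t)}\lesssim\varepsilon^2\,t\,d(\nu,\nu').
\]
For small $\varepsilon$, $\mathcal F$ is therefore a contraction of $\mathcal K$. Its fixed point $\mu$ solves \eqref{VP}, and \eqref{rhodecay} follows from \eqref{KS} and \eqref{Gbound}.
\end{proof}

In the rest of the paper, $\mu$ is this solution, $\Phi_t$ is its flow and $\gamma(t):=\mu(t)\circ T_t$. Lemmas \ref{lem:traj} and \ref{lem:der} apply with $\kappa=\kappa_\mu$.

\subsubsection{Decay of the field}
By \eqref{escape}, for every $s>0$,
\[
m(s,t)=\iint_{\{r(t)\le s\}}\mu_0^2\le\iint\frac{s^2}{r(t)^2}\,\mu_0^2\lesssim\frac{s^2}{\jt^2}\norm{w^2\mu_0}^2,
\]
where the integrals are over initial points. Together with $m\le\varepsilon^2$, this gives the bound on $E$ in \eqref{decay}. The other two bounds follow from $\nabla\PPsi=-E(\RR,t)\nabla\RR$, since \eqref{DT} and $a^{-1}\lesssim\RR^{1/2}$ give
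\[
|\partial_\theta\RR|\le1,\qquad|\partial_a\RR|\lesssim t+\RR/a\lesssim(\RR+\jt)^{3/2}.
\]

\subsubsection{Regularity}
Let $Z_t:=T_t^{-1}\circ\Phi_t$. By \eqref{DT}, and since $A(t)\sim a$ and $r(t)\le r(0)+2at$,
\[
|DT_t|\circ Z_t\lesssim\jt\big(1+A(t)^3\big)+r(t)/A(t)\lesssim\jt w^3.
\]
Combining this with \eqref{dict}, \eqref{der} and the bound on $E$, we find
\[
|(\partial_t\gamma,\partial_\theta\gamma,\partial_a\gamma)|\circ Z_t\lesssim\jt^2w^6|\nabla\mu_0|.
\]
The function $(\partial_t\gamma,\partial_\theta\gamma,\partial_a\gamma)\circ Z_t$ is continuous in $t$ for almost every initial point, because $(\nabla\mu)\circ\Phi_t$ is. By dominated convergence it lies in $C^0_tL^2$, and so does its composition with $Z_t^{-1}$. Hence $\gamma\in C^1_tL^2\cap C^0_tH^1$.

\subsubsection{Uniqueness}
Let $\gamma'\in C^1_tL^2\cap C^0_tH^1$ solve \eqref{VPaa} on $[0,\tau]$ with the same data; no weighted bounds are assumed. Then $\mu':=\gamma'\circ T_t^{-1}$ lies in $C^0_tL^2\cap H^1_{loc}$ and solves $L_{\kappa_{\mu'}}\mu'=0$. By Lemma \ref{lem:aa},
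\[
|\partial_r\mu'|\circ T_t=|\partial_a\VV\,\partial_\theta\gamma'-\partial_\theta\VV\,\partial_a\gamma'|\lesssim\big(1+\jt\RR^{-3/2}\big)|\nabla\gamma'|,
\]
so Lemma \ref{lem:rho} shows that $m_{\mu'}$ and $\varrho_{\mu'}$ are continuous. Let $\tau'\le\tau$ be maximal such that $\norm{\mu'(t)}\le2\varepsilon$ on $[0,\tau']$. Then $\kappa_{\mu'}$, continued as a constant in time after $\tau'$, is admissible, and by \eqref{chain} its flow transports $\mu_0$ to $\mu'(t)$ for $t\le\tau'$. Now \eqref{compare} and \eqref{mass} give
\[
\norm{\mu(t)-\mu'(t)}\lesssim\varepsilon^2\int_0^t\norm{\mu(s)-\mu'(s)}\,ds,\qquad0\le t\le\tau',
\]
so $\mu'=\mu$ on $[0,\tau']$. In particular $\norm{\mu'(\tau')}\le\varepsilon$, which forces $\tau'=\tau$.

\subsection{Asymptotic behavior}\label{sec:asymp}

\subsubsection{The asymptotic field}
For $b\in\R$ and $t\ge1$, let
\[
M(b,t):=\iint_{\{r(t)/t\le b\}}\mu_0^2,\qquad M_\infty(b):=\iint_{\{a_\infty\le b\}}\mu_0^2.
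\]
Thus $M(b,t)=m(tb,t)$ for $b>0$, and $M(b,t)=0$ otherwise. For $b>0$ we define $\Einf(b):=M_\infty(b)/b^2$. Formula \eqref{Einf} will be verified at the end.

\begin{lemma}\label{lem:field}
The function $M_\infty$ is continuous, and $0\le\Einf\lesssim\varepsilon^2$. Along each trajectory,
\begin{equation}\label{fieldlimit}
\Big|\frac{v(t)}{A(t)}\Einf(A(t))-t^2E(r(t),t)\Big|\lesssim\varepsilon^2w^9t^{-1/2},\qquad t\ge1.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{rhodecay}, $M(\cdot,t)$ is Lipschitz with constant $O(\varepsilon^2t^{1/4})$. Let $h:=t^{-3/4}$. By \eqref{limit}, the initial points for which $|r(t)/t-a_\infty|>h$ satisfy $w^{16}\gtrsim t^{1/2}$, so by \eqref{data2} they carry mass $O(\varepsilon^2t^{-1/2})$. Therefore
\[
M(b-h,t)-C\varepsilon^2t^{-1/2}\le M_\infty(b)\le M(b+h,t)+C\varepsilon^2t^{-1/2},
\]
and the Lipschitz bound yields
\begin{equation}\label{Mlimit}
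\sup_b|M(b,t)-M_\infty(b)|\lesssim\varepsilon^2t^{-1/2}.
\end{equation}
In particular $M_\infty$ is continuous, and $\Einf(b)=\lim_{t\to\infty}t^2E(tb,t)\lesssim\varepsilon^2$ by \eqref{decay}.

Now take $b=r(t)/t$. The difference in \eqref{fieldlimit} equals
\[
\Big(\frac{v-A}{A^3}+\frac{b-A}{A^2b}+\frac{b-A}{Ab^2}\Big)M_\infty(A)+\frac{M_\infty(A)-M(A,t)}{b^2}+\frac{M(A,t)-M(b,t)}{b^2}.
\]
Lemma \ref{lem:traj} gives $A^{-1}\lesssim w$, $b^{-1}\lesssim w^2$ and $|v-A|+|b-A|\lesssim w^4t^{-7/8}$. Using in turn $M_\infty\le\varepsilon^2$, \eqref{Mlimit} and the Lipschitz bound, we see that the three terms are $O(\varepsilon^2w^9t^{-7/8})$, $O(\varepsilon^2w^4t^{-1/2})$ and $O(\varepsilon^2w^8t^{-5/8})$.
\end{proof}

\subsubsection{Strong limit}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Existence, uniqueness and \eqref{decay} were proved in Section \ref{sec:global}. For $t\ge1$, define the area-preserving shear $S_t$ and the profile $\sigma$ by
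\[
S_t(\theta,a):=(\theta+\lambda\ln t\cdot\Einf(a),a),\qquad\sigma(t):=\gamma(t)\circ S_t.
\]
Since $\Einf$ is bounded and $\gamma\in C^1_tL^2\cap C^0_tH^1$, we have $\sigma\in C^1_tL^2$ with $\partial_t\sigma=(\partial_t\gamma+\lambda t^{-1}\Einf\partial_\theta\gamma)\circ S_t$. We insert \eqref{dict} and write $E\partial_v\mu=EG\mu-tE\partial_r\mu$ to obtain
\[
\partial_t\sigma=\lambda\Big[E\,G\mu+\frac1t\Big(\frac v\cA\Einf(\cA)-t^2E\Big)\partial_r\mu+\frac{\Einf(\cA)}t\,\frac q{2\cA r^2}\partial_v\mu\Big]\circ T_t\circ S_t.
\]
We estimate each term in the bracket after composing it with $\Phi_t$. By Lemma \ref{lem:traj} and \eqref{der},
\begin{equation}\label{last}
\norm{\cA^{-1}r^{-2}\partial_v\mu(t)}\lesssim t^{-1}\norm{w^8\nabla\mu_0}.
\end{equation}
Together with \eqref{decay}, \eqref{der}, Lemma \ref{lem:field} and \eqref{data2}, this gives
\[
\norm{\partial_t\sigma}\lesssim\varepsilon^2\Big(t^{-7/4}\norm{w^9\nabla\mu_0}+t^{-3/2}\norm{w^{12}\nabla\mu_0}+t^{-2}\norm{w^8\nabla\mu_0}\Big)\lesssim\varepsilon^3t^{-3/2}.
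\]
Hence $\sigma(t)$ converges in $L^2$ to a limit $\gamma_\infty$, and \eqref{scat} holds.

By \eqref{dict}, \eqref{der} and \eqref{last}, $\norm{\partial_\theta\sigma(t)}=\norm{\partial_\theta\gamma(t)}\lesssim\varepsilon$ uniformly in $t\ge1$. Therefore $\gamma_\infty\in H^1_\theta L^2_a\subset C^0_\theta L^2_a$. Finally, $S_t$ does not change $a$, so for every $b>0$,
\[
\iint_{\{a\le b\}}\gamma_\infty^2=\lim_{t\to\infty}\iint_{\{a\le b\}}\gamma^2(t)=\lim_{t\to\infty}\iint_{\{A(t)\le b\}}\mu_0^2=M_\infty(b).
\]
The last step is dominated convergence: $A(t)\to a_\infty$, and the set $\{a_\infty=b\}$ carries no mass because $M_\infty$ is continuous. This proves \eqref{Einf}.
\end{proof}

Theorem \ref{thm:rough} follows by applying Theorem \ref{thm:full} to $\gamma_0=\varepsilon f\circ T_0\in C^1_c$ and setting $(\mathcal R,\mathcal V):=T_t\circ S_t\circ T_0^{-1}$.

\end{document}
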